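\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\pic}{pic}

\begin{document}
\title{Exact Lagrangians and subcritical handles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A closed exact Lagrangian in the cotangent bundle of a closed manifold $X$ is homotopy equivalent to $X$ and has vanishing Maslov class. We prove that this remains true after attaching arbitrary subcritical Weinstein handles, as long as $X$ is a retract of the result. We also show that without a retraction both conclusions can fail whenever $\dim X\geq 4$, and that the first can fail even for simply connected Lagrangians.
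\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we study which restrictions on closed exact Lagrangians in a cotangent bundle $T^*X$ survive the attachment of subcritical handles. In $T^*X$ itself such a Lagrangian has vanishing Maslov class and projects to $X$ by a homotopy equivalence. This is due to Abouzaid and Kragh \cite{Abo,Kra}, following \cite{FSS,Nad}. Guillermou gave a proof using sheaves \cite{Gui}, and the equivalence is simple by \cite{AK}. Husin and Kragh \cite{HK} obtained vanishing Maslov class and a homology equivalence when subcritical handles are attached over a small ball in $X$, assuming that $\dim X\geq 6$ and that the quadratic complex volume form extends. Husin \cite{Hus} showed that a critical handle can destroy the vanishing. Kim \cite{Kim} obtained simple homotopy equivalences in certain boundary connected sums, under assumptions on the Maslov class and the fundamental group.

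Let $X$ be a closed connected manifold of dimension $n$. By a \emph{subcritical extension} of $D^*X$ we mean a connected Weinstein domain obtained from $D^*X$ by successively attaching handles of index less than $n$. No condition is put on the attaching spheres or their framings. We write $\mu_K\in H^1(K;\Z)$ for the Maslov class of a Lagrangian $K$ with respect to a given quadratic complex volume form.

\begin{theorem}\label{thm:A}
Let $W$ be a subcritical extension of $D^*X$ and let $r:W\to X$ be a retraction. For any closed exact Lagrangian $L\subset W$ the composition $p:L\subset W\to X$ is a homotopy equivalence. If $W$ carries a quadratic complex volume form then $\mu_L=p^*\mu_X$. In particular $\mu_L=0$ when the form extends the standard one on $D^*X$.
\end{theorem}

This contains the main theorem of \cite{HK}. The retraction is needed to define $p$, and nothing is assumed about the dimension, $c_1(W)$ or the position of the handles. For example, one may attach a handle trivially, and then a second one along the Whitehead product of the new sphere with a sphere in $X$.

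Subcritical handles do not change the wrapped Fukaya category \cite[Corollary 1.29]{GPS}. One might therefore expect $L\simeq X$ and $\mu_L=0$ in every subcritical extension over which the volume form extends, with or without a retraction. Both expectations are false.

\begin{theorem}\label{thm:B}
Let $a,b\geq2$, let $N$ be a closed connected manifold of dimension $n=a+b$, and put $X=N\#(S^a\times S^b)$. There is a subcritical extension $W\simeq N$ of $D^*X$, with two handles of index $a+1$ and $b+1$, such that:
\begin{itemize}
\item The standard quadratic complex volume form extends over $W$, uniquely up to homotopy.
\item $W$ contains a closed exact Lagrangian $L$ which is the connected sum of $N$ with an $S^{n-1}$-bundle over $S^1$, and $L$ contains a loop of Maslov index $a-1$.
\end{itemize}
\end{theorem}

Thus $L$ and $X$ have different first Betti numbers. For instance, two $3$-handles turn $D^*(S^2\times S^2)$ into a homotopy $4$-sphere containing a non-orientable exact Lagrangian. Assuming that the Maslov class vanishes does not restore the homotopy equivalence.

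\begin{theorem}\label{thm:C}
Let $X=S^{10}\times S^{11}\times S^{23}$. Some subcritical extension of $D^*X$ contains a closed simply connected Lagrangian which has the integral cohomology ring of $X$ but is not homotopy equivalent to $X$.
\end{theorem}

The zero section of a subcritical extension is flexible in the sense of Eliashberg, Ganatra and Lazarev. They ask whether the other closed Lagrangians must then be Hamiltonian isotopic to it \cite[Problem 3.5(ii)]{EGL}. The recent counterexample to the nearby Lagrangian conjecture \cite{OAI} is an exact Lagrangian which is not, but it is diffeomorphic to $X$. Theorems~\ref{thm:B} and~\ref{thm:C} show that even the homotopy type is not determined.

Two questions are left open. We do not compute the Whitehead torsion of $p$ in Theorem~\ref{thm:A}. We also do not decide what happens without a retraction when $n=3$. For $n\leq2$ a retraction always exists.

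The proof of Theorem~\ref{thm:A} rests on the quantization theorem of Nadler and Shende \cite{NS}, in the form given in \cite{LNS}. The idea of using a projection formula to force a local system to be invertible, and the passage from $\F_2$ to other fields by Wu's formula, are taken from \cite[Section 14]{HK}. The examples use no sheaf theory or Floer theory. They combine Lagrangian surgery \cite{Pol,MW} and the removal of a cocore, as in \cite{LS}, with explicit perturbations of a cubic polynomial.

\section{Notation and conventions}

Lagrangians are embedded and non-empty. Our reference for Weinstein domains is \cite{CE}, and $\widehat W$ denotes the completion of $W$. A Weinstein homotopy does not change $\widehat W$ up to exact symplectomorphism. The negative Liouville flow moves any closed exact Lagrangian of $\widehat W$ into $W$. We use both facts without comment. By the \emph{cocore} of a handle we mean its whole unstable manifold in the completion.

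\begin{lemma}\label{lem:carve}
Let $P$ be obtained from $W$ by attaching one handle with cocore $D$. Any closed exact Lagrangian in $\widehat P\setminus D$ is isotopic through exact Lagrangians to one in $W$.
\end{lemma}

\begin{proof}
Under the negative Liouville flow each point outside $D$ enters the interior of $W$ and stays there. Now use compactness.
\end{proof}

We use two standard forms of Gromov's $h$-principle for isotropic submanifolds, see \cite[Chapters 7 and 13]{CE} and \cite{EM}. In both, $V$ is a Weinstein domain of dimension $2n$.
\begin{itemize}
\item[(H1)] Let $2\leq j<n$. Consider a map $S^{j-1}\to V$ with a symplectic trivialization of the pullback of $TV$. One can attach a Weinstein $j$-handle along a homotopic sphere so that the trivialization extends over the resulting disc.
\item[(H2)] Let $C$ be a compact manifold of dimension less than $n$, and $\Sigma\subset C$ a subpolyhedron with $H^2(C,\Sigma;\R)=0$. Consider a map $C\to V$ covered by an isotropic monomorphism $TC\to TV$, which near $\Sigma$ is the derivative of an isotropic embedding. It is homotopic through such pairs, fixed near $\Sigma$, to an isotropic embedding. Away from $\Sigma$ the embedding can be made to miss any given finite union of Lagrangians, by general position.
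\end{itemize}

\subsection{Surgery}\label{sec:surgery}

Three Lagrangian subspaces $(\Pi_0,\Pi_1,\Pi)$ form a \emph{scalar triple} if a linear symplectic isomorphism takes them to $(\R^m,i\R^m,e^{\pm i\pi/4}\R^m)$. There are two isomorphism classes of scalar triples, and swapping $\Pi_0$ and $\Pi_1$ interchanges them.

\begin{lemma}\label{lem:scalar}
Let $q$ be a non-degenerate quadratic form on $\R^m$ and $E$ a maximal negative definite subspace. The zero section, the graph of $dq$ and
\[
\{(e,\xi)\in T^*\R^m : e\in E,\ (\xi-\tfrac12dq_e)|_E=0\}
\]
form a scalar triple.
\end{lemma}

\begin{proof}
Diagonalize $q$ compatibly with $E$. In each coordinate plane we get three lines with slopes $(0,1,\infty)$ or $(0,-1,-\frac12)$. These have the same cyclic order.
\end{proof}

Near a transverse intersection point of two Lagrangians, choose a Darboux chart in which they are $\R^m$ and $i\R^m$. Surgery \cite{Pol} replaces their union by a \emph{neck} $c\cdot S^{m-1}$. Here $c$ is an embedded arc in the closed first or fourth quadrant, which misses $0$ and agrees with the two half axes outside a small disc.

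Suppose that a third Lagrangian $D$ passes through the point, and that the three tangent spaces form a scalar triple. Then \emph{small necks of one of the two types miss $D$}. Indeed, near $0$ the function $\sum_j\operatorname{Re}z_j\operatorname{Im}z_j$ has a strict sign on $D\setminus\{0\}$, and it has the opposite weak sign on one type of neck.

\section{Microsheaves and local systems}\label{sec:sheaves}

In this section we compare local systems on $L$ with local systems on $X$. Let $R$ be a commutative ring spectrum such that $\pi_*R$ is a graded field. Every $R$-module is then a sum of shifts of $R$.

For a space $K$, let $\Loc(K)$ be the category of local systems of $R$-modules, that is, functors from $K$ to $R$-modules. Let $R_K$ be the constant one. For $x\in K$, let $x_!$ be the left adjoint of the stalk at $x$. The objects $x_!R$ are compact generators, and the endomorphism ring of $x_!R$ is $R\wedge\Omega_xK_+$. A map $\tau:K\to B\Pic(R)$ defines a category $\Loc^\tau(K)$ of twisted local systems.

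We recall the following from \cite{NS}, see also \cite{CKNS,Jin}. A \emph{Maslov datum} on a Liouville domain $W$ is a null homotopy of
\[
W\xrightarrow{TW}BU\to B(U/O)\to B^2\Pic(R),
\]
where the last map is the double delooping of the $J$-homomorphism $\Z\times BO\to\Pic(R)$. It determines a sheaf of $R$-linear stable categories of \emph{microsheaves} on $W$, and on $W\times T^*\R$. Supports of microsheaves are conic and coisotropic.

The tangent bundle of a Lagrangian $K$ gives a second Maslov datum along $K$. The difference of the two is a map $\tau_K:K\to B\Pic(R)$. When $K$ is conic, the microsheaves supported on $K$ form the category $\Loc^{\tau_K}(K)$. The datum can be changed by any map $W\to B\Pic(R)$, and this adds the restriction of the map to $\tau_K$. For $R=\F_2$ a Maslov datum is a quadratic complex volume form, and $\tau_K$ is the Maslov class.

\begin{theorem}[{\cite[Theorem 1.3]{NS}, \cite[Theorem 6.2.4]{LNS}}]\label{thm:NS}
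Let $W$ be a Weinstein domain with a Morse--Smale Liouville field, skeleton $\mathfrak c$ and a Maslov datum. Let $L\subset W$ be a closed exact Lagrangian, and let $\operatorname{Cone}(L)\subset W\times T^*\R$ be the cone on its Legendrian lift. For large $T$, let $\mathcal M$ be the category of microsheaves supported on
\[
\operatorname{Cone}(L)\cup\big(\mathfrak c\times(-T,\infty)\big).
\]
Then restriction to $\operatorname{Cone}(L)$ is an equivalence $\mathcal M\to\Loc^{\tau_L}(L)$, and restriction to $\mathfrak c\times(T,\infty)$ is fully faithful.
\end{theorem}

\begin{proposition}\label{prop:equiv}
Let $W$, $r$, $L$ and $p$ be as in Theorem~\ref{thm:A}, and choose a Maslov datum for which $\tau_X$ is trivial. If $\Loc^{\tau_L}(L)\neq0$ then it is equivalent to $\Loc(X)$. If $\tau_L$ is trivial then $p^*:\Loc(X)\to\Loc(L)$ is an equivalence.
\end{proposition}

\begin{proof}
Perturb the Liouville field on $D^*X$ by the lift of a small Morse--Smale gradient field on $X$, and put the attaching spheres in general position. The Liouville field is then Morse--Smale. The set $\mathfrak c\setminus X$ is the union of the stable manifolds of the added handles.

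A microsheaf supported on $\mathfrak c\times(T,\infty)$ is supported on $X\times(T,\infty)$. If not, consider the last handle whose stable manifold, multiplied by $(T,\infty)$, meets the support. Near a point of that intersection the support lies in an isotropic submanifold of less than half the dimension. This contradicts involutivity \cite[Theorem 6.5.4]{KS}. So Theorem~\ref{thm:NS} gives a fully faithful functor
\[
\Phi:\Loc^{\tau_L}(L)\simeq\mathcal M\to\Loc(X).
\]

We claim that there are natural equivalences
\begin{equation}\label{eq:proj}
\Phi(p^*E\otimes A)\simeq E\otimes\Phi(A),\qquad E\in\Loc(X).
\end{equation}
Pull back a finite good cover of $X$ along $W\times T^*\R\to W\xrightarrow{r}X$. By the sheaf property, $\mathcal M$ is the limit of the categories of microsheaves over the non-empty intersections of this cover. Each of these categories is tensored over $R$-modules, compatibly with restriction, since tensoring does not enlarge supports. The limit of the constant diagram with value $R$-modules is $\Loc(X)$. Hence $\Loc(X)$ acts on $\mathcal M$.

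The same construction gives actions on the targets of the two restriction functors, and both functors are linear for these actions. On a smooth conic Lagrangian the action is the tensor product with the pulled back local system. The map from $\operatorname{Cone}(L)\simeq L$ to $X$ is homotopic to $p$, and the map from $X\times(T,\infty)$ is the projection. This proves \eqref{eq:proj}.

The essential image $\mathcal I$ of $\Phi$ is closed under cones, shifts and retracts. By \eqref{eq:proj} it is closed under tensoring with any local system. Take $A\neq0$ and $x\in X$. As $X$ is connected, the stalk $\Phi(A)_x$ is non-zero. So
\[
x_!R\otimes\Phi(A)\simeq x_!(\Phi(A)_x)
\]
has a shift of $x_!R$ as a summand, and $x_!R\in\mathcal I$. As $X$ is a finite complex, $R_X$ is a finite colimit of copies of $x_!R$. Hence $R_X\in\mathcal I$, and so every $E\simeq E\otimes R_X$ lies in $\mathcal I$. Thus $\Phi$ is an equivalence.

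Put $M=\Phi^{-1}(R_X)$. By \eqref{eq:proj} the inverse of $\Phi$ is $E\mapsto p^*E\otimes M$. If $\tau_L$ is trivial then $R_L\simeq p^*E\otimes M$ for some $E$. So $M$ is invertible, and $p^*$ is an equivalence.
\end{proof}

To avoid assumptions on $c_1(W)$ we use periodic coefficients.

\begin{lemma}\label{lem:coeff}
Let $W$ be any Liouville domain.
\begin{itemize}
\item[(a)] There is a commutative $\F_2$-algebra $R$ with $\pi_*R=\F_2[t^{\pm1}]$, $|t|=1$, and a Maslov datum on $W$ for which every $\tau_K$ is trivial.
\item[(b)] For any field $k$ there is a commutative $k$-algebra $R$ with $\pi_*R=k[t^{\pm1}]$, $|t|=2$, and a Maslov datum on $W$ for which $\tau_K=\vartheta(TK)$. Here $\vartheta:BO\to B\Pic(R)$ is an infinite loop map, independent of $K$, which is null on $B\mathrm{Spin}$.
\end{itemize}
\end{lemma}

\begin{proof}
The Picard spectrum $\pic(k)$ has homotopy groups $\Z$ and $k^\times$, in degrees $0$ and $1$. The Thom spectrum $R$ of a map $H\Z\to\pic(k)$ is a commutative $k$-algebra, and the composition $H\Z\to\pic(k)\to\pic(R)$ is canonically null \cite{AB}.

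For (a), apply this to the equivalence $H\Z\simeq\pic(\F_2)$. The map $B(U/O)\to B^2\Pic(R)$ is then null. The resulting datum agrees with the one given by any polarization.

For (b), the map $BU\to B(U/O)$ is the double delooping of realification $ku\to ko$, and its fiber is $BO$. The map $J:ko\to\pic(k)$ factors through $\tau_{\leq1}ko$. So its composition with realification factors through $\tau_{\leq1}ku=H\Z$, and is multiplication by $2$ on $\pi_0$. Let $R$ be the Thom spectrum of this map $H\Z\to\pic(k)$. We get a null homotopy of $BU\to B^2\Pic(R)$, hence a Maslov datum and a map $\vartheta$ on the fiber $BO$ with $\tau_K=\vartheta(TK)$. By construction $\vartheta$ factors through the delooping of the cofiber of $H\Z\to\tau_{\leq1}ko$. This has homotopy only in degrees $1$ and $2$, so $\vartheta$ is null on $B\mathrm{Spin}$.
\end{proof}

\section{A local model and its embedding}\label{sec:model}

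In this section we construct the domain used in the examples. It contains arbitrarily large pieces of a fixed local model.

Fix $d\geq1$ and $m\geq3$, and put $n=d+m$. On $\R^n$ we use coordinates $(y,u,w)\in\R^{d+1}\times\R\times\R^{m-2}$, and we write $y=(s,x)\in\R\times\R^d$. Let $Q(w)=|w_+|^2-|w_-|^2$ for some splitting $w=(w_+,w_-)$, and define
\[
F=uh+Q(w),\qquad h=|y|^2-1.
\]
The critical set of $F$ is the sphere $Y=\{h=u=0,\ w=0\}\cong S^d$. Let $y_0\in Y$ be the point with $s=-1$. Near $Y$ we have coordinates $(y/|y|;h,u,w)\in S^d\times\R^m$, in which $F$ is a non-degenerate quadratic form on $\R^m$.

Let $\chi=\chi(h)$ be smooth and non-decreasing, with $\chi=0$ for $h\leq-\frac12$ and $\chi=1$ for $h\geq-\frac14$. The complete vector field
\begin{equation}\label{eq:v}
v=\frac{\chi h}{4|y|^2}\,y\cdot\partial_y+\Big(1-\frac\chi2\Big)u\,\partial_u+\frac12w\cdot\partial_w
\end{equation}
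satisfies $v(F)=F$. Near $Y$ it is half the Euler field of $\R^m$. So it is tangent to the short arc through $y_0$ given by $y\in\R_+y_0$, $h=-u$, $w=0$. The forward orbit of this arc is a properly embedded line $\gamma$. The only critical point of $F|_\gamma$ is a non-degenerate maximum at $y_0$.

Let $E$ be the product of $\gamma$ with the $w_-$-space. The model consists of three Lagrangians in $T^*\R^n$: the zero section $L_0$, the graph $L_1$ of $dF$, and
\[
D_0=\{(q,\xi): q\in E,\ (\xi-\tfrac12dF)|_{T_qE}=0\}.
\]
In the chart $T^*S^d\times T^*\R^m$ near $Y$ they are
\begin{equation}\label{eq:germ}
S^d\times\Pi_0,\qquad S^d\times\Pi_1,\qquad T^*_{y_0}S^d\times\Pi,
\end{equation}
where $(\Pi_0,\Pi_1,\Pi)$ is a scalar triple by Lemma~\ref{lem:scalar}.

\begin{proposition}\label{prop:embed}
Let $N$ be a closed connected $n$-manifold and put $X=N\#(S^{d+1}\times S^{m-1})$. There exist
\begin{itemize}
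\item a subcritical extension $W$ of $D^*X$ with two handles, attached along spheres homotopic to $S^{d+1}\times\mathrm{pt}$ and $\mathrm{pt}\times S^{m-1}$,
\item a domain $P$ obtained from $W$ by attaching one $n$-handle, with cocore $D$,
\item exact Lagrangians $S_0\cong N$ and $S_1\cong S^n$ in $P$,
\end{itemize}
with the following property. For every ball $\mathcal B\subset T^*\R^n$ containing $Y$ there is an embedding $\psi:\mathcal B\to\widehat P$, symplectic up to a positive constant factor, under which $S_0,S_1,D$ pull back to $L_0,L_1,D_0$. Moreover $S_0\cap S_1=\psi(Y)$ and $(S_0\cup S_1)\cap D=\{\psi(y_0)\}$.
\end{proposition}

\begin{proof}
\emph{Step 1: the Lagrangians.} Let $H=S^d\times S^{m-1}$ be the product of the equator of $S^{d+1}$ with $S^{m-1}$. It cuts $X$ into two halves. One is $D^{d+1}\times S^{m-1}$, and the other contains the summand $N$. Put $U=S^d\times D^m$. Attach $D^*U$ to $D^*X$ along the Legendrian copy of $\partial U=H$ given by a unit conormal of $H$. The result $V$ is a Weinstein domain with skeleton $X\cup_HU$.

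The height function on $S^d$ with maximum at $y_0$ presents $V$ as $D^*X$ with two handles. The first has index $m$ and core $\{-y_0\}\times D^m$. The second has index $n$, and its cocore $D$ is the cotangent fiber of $U$ at $(y_0,0)$. A neighborhood of $U$ in $V$ is identified with a neighborhood of $U$ in $T^*S^d\times T^*\R^m$, in such a way that $X$ is the conormal bundle
\[
S^d\times\{(\omega,t\omega):\omega\in S^{m-1},\ t\in\R\}
\]
of $\partial U$. The halves of $X$ are given by $t\geq0$ and $t\leq0$.

For small $\epsilon>0$, choose an embedded curve $c_+$ in the $(\rho,t)$-plane which leaves the origin along the ray $t=\epsilon\rho$. It then stays in $\{0<\rho\leq1,\ 0<t\leq2\epsilon\}$ until it merges, going upwards, with the line $\rho=1$. Let $c_-$ be its reflection in the $\rho$-axis. The sets
\[
S^d\times\{(\rho\omega,t\omega):(\rho,t)\in c_\pm,\ \omega\in S^{m-1}\}
\]
are smooth Lagrangians. Continuing them along the halves of $X$ gives closed Lagrangians $S_0\cong N$ and $S_1\cong S^n$. They are exact, as their first homology is generated by loops in $X$.

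They meet each other only in $S^d\times\{0\}$, and they meet $D$ only in $(y_0,0)$. Near this sphere the triple $(S_0,S_1,D)$ has the form \eqref{eq:germ} for a scalar triple. We are free to choose which half contains $N$, so we can arrange that this scalar triple is isomorphic to the one in the model. Hence the identity of $T^*S^d$ times a linear map is a symplectic embedding $\phi$ of a neighborhood of $Y$ into $V$, and it matches the two triples.

\emph{Step 2: extension over two discs.} For $\kappa>1$ consider the isotropic block of dimension $d+2$
\[
C_\kappa=\{u=0,\ w=0,\ \xi_y=0,\ \xi_w=0,\ |y|\leq1,\ |\xi_u|\leq\kappa\}\subset T^*\R^n.
\]
It meets $L_0$ in the disc $K_0=\{\xi_u=0\}$ and $L_1$ in the disc $K_1=\{\xi_u=h\}$. It meets $D_0$ only in $y_0$. The discs have common boundary $Y$, so $\Sigma=K_0\cup K_1$ is a topological $(d+1)$-sphere.

Near $Y$ the disc $K_i$ is $S^d$ times a ray in $\Pi_i$, and its standard normal framing in $L_i$ is constant along $S^d$. Let $\omega_i\in S^{m-1}$ be the direction of the image of this ray. Identify $S_i$ with the union of $U$ and a half of $X$. It then contains the disc
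\[
(S^d\times[0,1]\omega_i)\cup(D^{d+1}\times\{\omega_i\}),
\]
whose product framing is also constant along $S^d$. So $\phi|_{L_i}$ extends to an embedding of a neighborhood of $K_i$ in $L_i$ into $S_i$. By the Lagrangian neighborhood theorem, $\phi$ extends to a symplectic embedding of a neighborhood of $\Sigma$ which still matches the triples. The sphere $\phi(\Sigma)$ is homotopic to $S^{d+1}\times\mathrm{pt}$.

\emph{Step 3: extension over the block.} The derivative of $\phi$ trivializes $TV$ along $\phi(\Sigma)$. As $d+2<n$, we can use (H1) to attach a $(d+2)$-handle to $V$ over which this trivialization extends. Call the result $P$. By general position the attaching sphere misses $D$. So the $n$-handle can be attached last, and we let $W$ be the domain formed by $D^*X$ and the two other handles.

Up to homotopy, $C_\kappa$ is obtained from $\Sigma$ by attaching one cell, of dimension $d+2\geq3$. So $H^2(C_\kappa,\Sigma;\R)=0$. By the choice of handle, $(\phi,d\phi)$ extends over $C_\kappa$ as a map to $P$ covered by an isomorphism of symplectic vector bundles.

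Apply (H2) to a slightly larger block, and lift the homotopy to one of bundle isomorphisms. We obtain an isotropic embedding which agrees with $\phi$ near $\Sigma$ and misses $S_0\cup S_1\cup D$ elsewhere. Its derivative extends to a symplectic bundle isomorphism which is $d\phi$ near $\Sigma$. By the isotropic neighborhood theorem, $\phi$ extends to a symplectic embedding of a neighborhood $\mathcal O_\kappa$ of $C_\kappa$. After shrinking $\mathcal O_\kappa$, the Lagrangians $S_0,S_1,D$ pull back to $L_0,L_1,D_0$.

\emph{Step 4: contraction.} Let $Z$ be the sum of the cotangent lift of $v$ and the fiberwise Euler field. It is a Liouville field, and its flow $Z^t$ fixes $Y$ pointwise. The flow preserves $L_0$, $L_1$ and $D_0$, because $v(F)=F$ and $v$ is tangent to $E$. By Lemma~\ref{lem:contract} there are $\kappa$ and $T$ with $Z^{-T}(\mathcal B)\subset\mathcal O_\kappa$. Put $\psi=\phi\circ Z^{-T}$.
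\end{proof}

\section{Modifications of the model function}\label{sec:modify}

A \emph{modification} of $F$ is a function equal to $F$ outside a compact set. In this section we construct the modifications needed for the two examples.

\begin{proposition}\label{prop:two}
Let $Q=|w|^2$. There is a modification $F'$ of $F$ which agrees with $F$ on $\gamma$ and has exactly two critical points. Both are non-degenerate with critical value $0$. One is $y_0$ and has index $1$, and the other has index $d+1$.
\end{proposition}

\begin{proposition}\label{prop:action}
Let $d=9$, and suppose that $Q$ has at least three positive and three negative squares. The linear action of $O(9)$ on the coordinate $x$ extends to a smooth action of $O(12)$ on $\R^n$ for which $F$ is invariant outside an invariant compact set.
\end{proposition}

Both proofs use the $O(d)$-equivariant diffeomorphism
\[
\Xi(y,u,w)=\big(y/\sqrt{1+u^2},\ u(1+u^2),\ w\big)
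\]
and the polynomials
\[
f_t=u(|y|^2-u^2)+\tfrac t3s^3+Q(w),\qquad t\in[0,1].
\]
We have $F\circ\Xi=f_0-u$, and we denote this function by $G$.

The only critical point of $f_t$ is the origin. Indeed, at a critical point $w=0$. If $x\neq0$ then $u=0$, and so $\partial_uf_t=|y|^2>0$. If $x=0$ then $s^2=3u^2$ and $2us+ts^2=0$, which has non-zero solutions only for $t^2=4/3$.

Give $y$ and $u$ weight $2$, and $w$ weight $3$. Then $f_t$ is homogeneous of degree $6$, and $\varrho=((|y|^2+u^2)^3+|w|^4)^{1/12}$ is homogeneous of degree $1$. On $\R^n\setminus\{0\}$ we use the scale invariant metric $\varrho^{-4}(dy^2+du^2)+\varrho^{-6}dw^2$. For $\varrho\geq1$ homogeneity gives
\begin{equation}\label{eq:est}
|df_t|\geq c\varrho^6,\qquad |d\log\varrho|=O(1),\qquad |e|+|de|=O(\varrho^j),
\end{equation}
where $c>0$ and $e$ is any polynomial of weighted degree at most $j$.

\begin{proof}[Proof of Proposition~\ref{prop:two}]
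Consider $G'=f_0+\frac12(u+s)$. Its critical points satisfy
\[
w=0,\qquad ux=0,\qquad 2us=-\tfrac12,\qquad |x|^2+s^2-3u^2=-\tfrac12 .
\]
So they are given by $x=0$, $w=0$ and $(s,u)=\pm(-\frac12,\frac12)$. Both have value $0$. In the $(s,u)$-plane the Hessian has determinant $-12u^2-4s^2<0$, and in the $x$-directions it is $2u$ times the identity. The indices are therefore $1$ for $u=\frac12$ and $d+1$ for $u=-\frac12$.

On the line $\ell=\{s=u-1,\ x=0,\ w=0\}$ we have
\[
G=-2u^2,\qquad G'=-2(u-\tfrac12)^2.
\]
Hence the translate $G''(s,x,u,w)=G'(s+\frac12,x,u+\frac12,w)$ agrees with $G$ on $\ell$. Its critical point of index $1$ is $y_0$, and $G''-G$ has weighted degree at most $4$.

Let $\beta$ be a cut-off function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. By \eqref{eq:est}, for large $\lambda$ the function
\[
G+\beta(\varrho/\lambda)(G''-G)
\]
has no critical points in $\{\varrho\geq\lambda\}$. Composing it with $\Xi^{-1}$ gives a modification $F''$ of $F$ with the required critical points. It agrees with $F$ on the line $\gamma'=\Xi(\ell)$.

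Choose $T$ larger than $|F|$ on the support of $F''-F$. Lemma~\ref{lem:straighten} gives a diffeomorphism $\Theta$ which preserves $F$, fixes $y_0$ and maps $\gamma\cap\{F\geq-T\}$ into $\gamma'$. It maps the rest of $\gamma$ outside the support of $F''-F$. So $F'=F''\circ\Theta$ is as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:action}]
By Lemma~\ref{lem:moser}, an $O(9)$-equivariant diffeomorphism identifies $G$ with $G_1=f_1+s$ outside a compact set. So it is enough to extend the action to an action of $O(12)$ which preserves $G_1$ everywhere.

Write $w=(w_1,w_2,w_3)$ with $w_1,w_2\in\R^3$ and $Q=|w_1|^2-|w_2|^2+Q'(w_3)$. With $z=(x,w_1,w_2)$ we have $G_1=g(s,u)+q_u(z)+Q'(w_3)$, where
\[
g=\tfrac13s^3+us^2-u^3+s,\qquad q_u=u|x|^2+|w_1|^2-|w_2|^2 .
\]
Choose a smooth function $\sigma(u)>0$ equal to $\sqrt{|u|}$ for $|u|\geq\frac12$. Choose also a smooth path $J_u\in SO(6)$ which is the identity for $u\geq\frac12$ and is $(w_1,w_2)\mapsto(w_2,-w_1)$ for $u\leq-\frac12$. Put $T_u(z)=(\sigma(u)x,J_u(w_1,w_2))$. For $|u|\geq\frac12$ we get
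\[
q_u\circ T_u^{-1}=\pm(|x|^2+|w_1|^2-|w_2|^2).
\]
Let $A\in O(12)$ act linearly on $(x,w_1)$, and put $A_u=T_u^{-1}AT_u$. Then $A_u$ preserves $q_u$ for $|u|\geq\frac12$. For $A\in O(9)$ we have $A_u=A$ for all $u$.

For $|u|<1$ we have $\partial_sg=s^2+2us+1>0$, so $g(\cdot,u)$ is a diffeomorphism of $\R$. Hence the equation
\[
g(s',u)+q_u(A_uz)=g(s,u)+q_u(z)
\]
defines $s'$ uniquely and smoothly there. It gives $s'=s$ when $|u|\geq\frac12$, and we extend by $s'=s$ to $|u|\geq1$. The formula $A\cdot(s,u,z,w_3)=(s',u,A_uz,w_3)$ defines the required action.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Suppose that $p^*$ is an equivalence for one of the $k$-algebras $R$ of Lemma~\ref{lem:coeff}. Its left adjoint $p_!$ is then an equivalence too, and it sends $l_!R$ to $p(l)_!R$ for $l\in L$. Objects $l_!R$ on different components would have no non-zero maps between them, so $L$ is connected. Comparing endomorphism rings shows that $R\wedge\Omega L_+\to R\wedge\Omega X_+$ is an equivalence. The counit $p_!R_L\to R_X$ shows the same for $R\wedge L_+\to R\wedge X_+$. As $R$ is a sum of shifts of $k$, both $\Omega p$ and $p$ are isomorphisms on homology with coefficients in $k$.

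By Lemma~\ref{lem:coeff}(a) and Proposition~\ref{prop:equiv}, this applies with $k=\F_2$. So $p$ is an isomorphism on $\pi_1$ and on $\F_2$-cohomology. By Wu's formula it preserves Stiefel--Whitney classes, so $TL-p^*TX$ is spin.

Now let $k$ be any field. Take the datum of Lemma~\ref{lem:coeff}(b) and change it by $-r^*\vartheta(TX)$. Then $\tau_X$ is trivial, and so is $\tau_L=\vartheta(TL-p^*TX)$. Proposition~\ref{prop:equiv} applies again, so $\Omega p$ is a homology isomorphism over every field, and hence over $\Z$. The components of a loop space are simple spaces, so $\Omega p$ is a weak equivalence. Thus $p$ is a homotopy equivalence.

Finally, let a quadratic complex volume form be given. After changing it by $-r^*\mu_X$ we have $\mu_X=0$, and we must show that $\mu_L=0$. Take $R=\F_2$, so that $\tau_L=\mu_L$. The object $A=l_!R$ of $\Loc^{\mu_L}(L)$ is compact. It is non-zero, as its stalk is the sum of shifts of the chains on the components of $\Omega L$. A loop of Maslov index $j$ gives an equivalence $A\simeq A[\pm j]$. By Proposition~\ref{prop:equiv}, $A$ corresponds to a non-zero perfect module over $C_*(\Omega X;\F_2)$. The homology of such a module is bounded below, so $j=0$.
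\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Apply Proposition~\ref{prop:embed} with $d=a-1$, $m=b+1$ and $Q=|w|^2$. The two handles kill $S^a\vee S^b$, so $W\simeq N$. They have index at least $3$, so $H^1(W,X)=H^2(W,X)=0$. Hence the volume form extends, uniquely up to homotopy.

Let $F'$ be given by Proposition~\ref{prop:two}. Choose a ball in $\R^n$ containing $Y$ and the support of $F'-F$, and let $\mathcal B$ contain the graphs of $dF$ and $dF'$ over it. Use $\psi$ to replace the first graph by the second. This turns $S_1$ into an embedded Lagrangian sphere $S_1'\subset\widehat P$. It meets $S_0$ transversely in two points, the critical points of $F'$.

Here $E=\gamma$, and $F'=F$ on $\gamma$. So the points of $S_1'\cap D$ are the critical points of $F|_\gamma$, and $\psi(y_0)$ is the only one. The Hessian of $F'$ at $y_0$ has index $1$ and is negative on $T_{y_0}\gamma$. By Lemma~\ref{lem:scalar}, the tangent spaces of $S_0$, $S_1'$ and $D$ form a scalar triple at this point. By Section~\ref{sec:surgery} we can do surgery there with a neck which misses $D$. At the other point we do surgery with the same small arc $c$. In both Darboux charts we take $S_0$ to be $\R^n$. The result is a closed Lagrangian $L\subset\widehat P\setminus D$. It is the connected sum of $N$ with an $S^{n-1}$-bundle over $S^1$.

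The group $H_1(L)$ is generated by loops in $S_0$ and one more loop $\delta$ in the ball $\psi(\mathcal B)$. This loop runs along $S_0$ from one neck to the other and returns along $S_1'$. It crosses the two identical necks in opposite directions, so their contributions to its Liouville period and its Maslov index cancel.

The period is therefore proportional to the difference of the critical values of $F'$, which is $0$. So $L$ is exact. Up to sign, the Maslov index is the difference of the gradings of the two intersection points \cite{Sei}. This is the difference $d=a-1$ of their Morse indices. Lemma~\ref{lem:carve} now moves $L$ into $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Apply Proposition~\ref{prop:embed} with $d=9$, $m=24$, $N=S^{33}$ and $Q$ as in Proposition~\ref{prop:action}. Then $P$ is obtained from $D^*(S^{10}\times S^{23})$ by attaching handles of index $11$, $24$ and $33$.

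Let $B=S^{11}$ and fix $\beta_0\in B$. Give $T^*B$ the Weinstein structure with a $0$-handle and an $11$-handle, the latter with cocore $T^*_{\beta_0}B$. Then $T^*B\times\widehat P$ is the completion of a domain obtained from $D^*X$ by attaching six product handles, of index $11$, $22$, $24$, $33$, $35$ and $44$. The first five give a subcritical extension of $D^*X$. The last has cocore $\mathbf D=T^*_{\beta_0}B\times D$. By Lemma~\ref{lem:carve} it is enough to find the Lagrangian in the complement of $\mathbf D$. It will be exact because it is simply connected.

The quotient $O(12)/O(9)$ is the manifold of orthonormal $3$-frames in $\R^{12}=\mathbb H^3$. Map $B$ to it by $\beta\mapsto(\beta,i\beta,j\beta)$. The orthogonal complements of these frames form a rank $9$ bundle $\eta$ with $\eta\oplus\R^2\cong TS^{11}$. After a homotopy we may assume that the map is constantly the identity coset near $\beta_0$. Let $A_\beta$ represent the coset of $\beta$, and use the action of Proposition~\ref{prop:action} to define
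\[
\mathbf F:B\times\R^n\to\R,\qquad \mathbf F(\beta,q)=F(A_\beta^{-1}q).
\]
This is well defined because $F$ is $O(9)$-invariant. It equals $F(q)$ outside a compact set, and also for $\beta$ near $\beta_0$.

The critical set of $\mathbf F$ is $\mathbf Y=\bigcup_\beta\{\beta\}\times A_\beta Y$, which is the sphere bundle of $\eta\oplus\R$. The functions $(h,u,w)\circ A_\beta^{-1}$ are also well defined. They give a tubular neighborhood $\mathbf Y\times\R^m$ on which $\mathbf F$ is the quadratic form $uh+Q(w)$.

Put $\mathbf S_0=B\times S_0$. Let $\mathbf S_1$ be obtained from $B\times S_1$ by replacing the graph of $dF$ with the graph of $d\mathbf F$. Here we use $\psi$ for a large ball, and rescale the fibers of $T^*B$ by the same factor. Then $\mathbf S_0\cap\mathbf S_1=\mathbf Y$, and $\mathbf D$ meets $\mathbf S_0\cup\mathbf S_1$ only in $(\beta_0,y_0)$. In the chart $T^*\mathbf Y\times T^*\R^m$ the three Lagrangians are
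\[
\mathbf Y\times\Pi_0,\qquad\mathbf Y\times\Pi_1,\qquad T^*_{(\beta_0,y_0)}\mathbf Y\times\Pi .
\]
Replace $\mathbf Y\times(\Pi_0\cup\Pi_1)$ by the product of $\mathbf Y$ with a small neck which misses $\Pi$. This gives a closed Lagrangian $L$ disjoint from $\mathbf D$.

The manifold $L$ is the homotopy pushout of
\[
\mathbf S_0\setminus\mathbf Y\ \leftarrow\ \mathbf Y\times S^{23}\ \to\ \mathbf S_1\setminus\mathbf Y .
\]
This diagram maps to $B\leftarrow\mathbf Y\to B$. All three maps are $23$-connected, since $\mathbf Y$ has codimension $24$ in $\mathbf S_i\cong B\times S^{33}$. The homotopy pushout of the second diagram is the sphere bundle of $\eta\oplus\R^2$. That is the unit tangent bundle $V_{12,2}$ of $S^{11}$. So there is a $23$-connected map $L\to V_{12,2}$, and in particular $L$ is simply connected.

The cohomology of $V_{12,2}$ is an exterior algebra on classes $e_{10}$ and $e_{11}$. This determines $H^j(L)$ for $j\leq22$. As $\dim L=44$, Poincar\'e duality shows that the remaining non-zero groups are copies of $\Z$ in degrees $23$, $33$, $34$ and $44$. It also shows that $e_{10}e_{11}e_{23}$ generates $H^{44}(L)$, where $e_{23}$ generates $H^{23}(L)$. So $H^*(L)$ is the exterior algebra on $e_{10},e_{11},e_{23}$, which is $H^*(X)$.

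Suppose that $L\simeq X$. As $\dim V_{12,2}=21$, the map $L\to V_{12,2}$ has a section up to homotopy. The composition
\[
V_{12,2}\to L\simeq X\to S^{10}
\]
is an isomorphism on $H_{10}$, so it has degree $\pm1$ on the fibers over $S^{11}$. We conclude by the classical argument of \cite{MS}. Coning off the fibers gives a map from the Thom space of $TS^{11}$ to $S^{11}$ which pulls a generator back to the Thom class. Compose it with the collapse of $S^{11}\times S^{11}$ onto a neighborhood of the diagonal. This gives a map $S^{11}\times S^{11}\to S^{11}$ of degree $\pm1$ on both factors. Its Hopf construction is a map $S^{23}\to S^{12}$ of Hopf invariant $\pm1$, which contradicts Adams' theorem \cite{Ada}.
\end{proof}

\appendix

\section{The contracting flow}

We use the notation of Section~\ref{sec:model}.

\begin{lemma}\label{lem:contract}
For every bounded set $\mathcal B\subset T^*\R^n$ there is a $\kappa>1$ such that any neighborhood of $C_\kappa$ contains $Z^{-T}(\mathcal B)$ for all large $T$.
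\end{lemma}

\begin{proof}
The flow of $Z$ is given by $\dot q=v$ and $\dot\xi=\xi-(Dv)^T\xi$. By \eqref{eq:v},
\[
\dot h=\tfrac\chi2h,\quad \dot u=(1-\tfrac\chi2)u,\quad\dot w=\tfrac12w,\quad\dot\xi_u=\tfrac\chi2\xi_u,\quad\dot\xi_w=\tfrac12\xi_w .
\]
So in backward time $u$, $w$, $\xi_w$ and $\max(h,0)$ decay exponentially, and $|\xi_u|$ does not increase. The remaining equation is
\[
\dot\xi_y=(1-\Lambda)\xi_y+\tfrac12u\,\xi_u\nabla_y\chi,
\]
where $\Lambda$ is the derivative of the $y$-component of $v$. It is symmetric, and its tangential and radial eigenvalues are
\[
\frac{\chi h}{4|y|^2}\qquad\text{and}\qquad\frac\chi4\big(1+|y|^{-2}\big)+\frac12\chi'h .
\]
Both are at most $\frac34$, because $\chi'h\leq0$ and $|y|^2\geq\frac12$ on the support of $\chi$. The inhomogeneous term decays exponentially in backward time, so $\xi_y$ does as well. All estimates are uniform on $\mathcal B$.
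\end{proof}

\section{Isotopies}

\begin{lemma}\label{lem:straighten}
Let $Q=|w|^2$. Let $\gamma'$ be a properly embedded line through $y_0$ on which $F$ is proper, and whose only critical point for $F$ is a non-degenerate maximum at $y_0$. Assume that near $y_0$ it lies in the half plane $\{y\in\R_+y_0,\ w=0\}$. For every $T>0$ there is a compactly supported diffeomorphism of $\R^n$ which preserves $F$, fixes $y_0$ and maps $\gamma\cap\{F\geq-T\}$ into $\gamma'$.
\end{lemma}

\begin{proof}
Parametrize both lines so that $F=-\tau^2$, with $u>0$ for small $\tau>0$. Near $y_0$ the line $\gamma$ is $(u,h)=(\tau,-\tau)$. The line $\gamma'$ is $(\tau e^{\alpha(\tau)},-\tau e^{-\alpha(\tau)})$ for a smooth function $\alpha$. The local isotopy
\[
(u,h)\mapsto(ue^{t\alpha(u)},he^{-t\alpha(u)}),\qquad t\in[0,1],
\]
takes the first to the second. It is generated by a multiple of $u\partial_u-h\partial_h$, so it still preserves $F$ after its generator is cut off. We may thus assume that the lines agree near $y_0$.

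The flow of $v$ trivializes $F:\{F<0\}\to(-\infty,0)$ as a fiber bundle. The total space has two components, distinguished by the sign of $u$. In each of them the two lines give two sections, which agree near $0$. These are paths in the fiber with a common initial segment, so over $[-T,0)$ they are homotopic relative to a neighborhood of $0$. Extend the velocity of this homotopy to a compactly supported vector field tangent to the fibers, and integrate.
\end{proof}

\begin{lemma}\label{lem:moser}
In the notation of Section~\ref{sec:modify}, there is an $O(d)$-equivariant diffeomorphism $\Theta$ of $\R^n$ such that $(f_1+s)\circ\Theta=f_0-u$ outside a compact set.
\end{lemma}

\begin{proof}
Put $G_t=f_t+ts-(1-t)u$. By \eqref{eq:est}, for large $\varrho$ we have $|dG_t|\geq\frac c2\varrho^6$ and $|\partial_tG_t|=O(\varrho^6)$. So the invariant vector field
\[
-(\partial_tG_t)\,\nabla G_t/|\nabla G_t|^2
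\]
is bounded for large $\varrho$. Cut it off invariantly on a compact set containing all critical points of all $G_t$. The function $\log\varrho$ changes at a bounded rate along the resulting flow $\Theta_t$. So the flow exists for $t\in[0,1]$, and trajectories starting far enough out never meet the cut-off region. Along these $G_t\circ\Theta_t$ is constant. Take $\Theta=\Theta_1$.
\end{proof}

\end{document}
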